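\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}
\newcommand{\kT}{k_{\rm B}T}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{Quasi-Random State: One Microscopic State Gives the Free Energy with Optimal Error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Taikei \textit{et al.} proposed that one microscopic state, chosen without knowing the interactions, determines the composition and free energy of a disordered binary alloy. Their formula relies on a Gaussian approximation and has no error bound. Here we determine how accurate a single state can be. For binary alloys on cubic lattices with clustering pair interactions of any range, one mixing energy gives the free energy within $0.056\,\kT$ per atom at every composition and temperature, including the critical point and the miscibility gap. The optimal error is expressed exactly through the nearest-neighbor Ising model. We also prove error bounds for arbitrary multicomponent many-body interactions at high temperature, and for attractive many-body interactions at all temperatures. In each case, if the interaction range is unknown, no finite set of states has a smaller worst-case error, even when it is chosen adaptively.
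\end{abstract}
\maketitle

\section{Introduction}

Since the work of Helmholtz, the stability of a phase at fixed volume has been judged by its free energy. For a classical alloy on $N$ sites, the value per site is
\begin{equation}
F=-\frac{\kT}{N}\ln\sum_{\sigma}e^{-\beta H(\sigma)},\qquad \beta=\frac{1}{\kT},
\end{equation}
where $\sigma$ runs over the configurations of a given composition. The usual route to $F$ is to fit a cluster expansion \cite{SDG} to many total energies and then to sample configurations.

Taikei \textit{et al.} \cite{GPS} suggested a much shorter route. Treating the configurational density of states as Gaussian, they wrote the composition and free energy of a binary system in terms of the energy of one ``grand projection state''. Multicomponent systems were left open. Miyake, Sugie and Yuge \cite{MSY} later used a larger set of special states to reach second order in $\beta$ for a prescribed list of pairs and triplets. They found reasonable agreement with simulation at three times the transition temperature and above, and significant deviations near the transition. Related work designs one or a few cells that reproduce the energy of the random alloy \cite{SQS,SSOS,HR}.

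These works give no bound on the error in $F$, and the error can be large. With no interaction, and with the composition measured from its mean, the formula of Ref.~\cite{GPS} gives a mixing free energy $-2\kT x(1-x)$ per site. At $x=1/2$ this is off by $(\ln2-1/2)\kT\approx0.19\,\kT$. It has also remained unclear which state is best, and how much is gained by using more than one.

Rigorous results exist on the accuracy of mean-field theory. It becomes exact for long-range forces \cite{LP} and large coordination numbers \cite{BC,BM}. The general error bounds \cite{JKR,Augeri}, in units of $\kT$, grow as $T$ decreases. Stronger estimates are known for log-concave continuous systems \cite{LMY} and for identical pair interactions on regular graphs \cite{Kahn,GT,SSSZ}. These results do not ask what a few total energies reveal about an unknown interaction.

In the present study, we answer that question for three classes of alloys. The state we use is the infinite limit of the special quasirandom structure \cite{SQS}, and our estimate is the familiar Bragg--Williams free energy with a downward shift. What is new is the error bounds, Eqs.~(\ref{dis}), (\ref{interval}), (\ref{headline}) and (\ref{attr}), and the proof that no finite set of states improves on this estimate, Eq.~(\ref{minimax}). We also bound the equilibrium composition and count the states needed in multicomponent systems.

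\section{Derivation and concept}

\subsection{Quasi-random state}

Let each site of a Bravais lattice in $d$ dimensions carry one of $q$ species. We order the sites lexicographically in a lattice basis. The energy is $H=\sum_A\Phi_A(\sigma_A)$, a sum over finite clusters $A$. The interaction $\Phi$ is translation invariant and has finite range, but no bound on its range is given. Put $\|\Phi\|=\sum_{\max A=0}\max|\Phi_A|$.

A translation-invariant distribution $\nu$ of configurations has energy and entropy per site
\begin{equation}
e(\nu)=\sum_{\max A=0}\av{\Phi_A},\qquad s(\nu)=\av{S(\pi)}.
\end{equation}
Here $\av{\cdot}$ is the average over $\nu$, $S(y)=-\sum_ay_a\ln y_a$, and $\pi$ is the conditional distribution of $\sigma_0$ given all $\sigma_j$ with $j<0$. In the thermodynamic limit, the free energy at composition $x=(x_1,\dots,x_q)$ is \cite{Georgii}
\begin{equation}
F(x)=\min_{\nu}\,[\,e(\nu)-\kT s(\nu)\,],
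\label{var}
\end{equation}
where $\nu$ has one-site distribution $x$. Thus $F$ is convex in $x$ and concave in $\Phi$, and $|F_\Phi-F_\Psi|\le\|\Phi-\Psi\|$.

The \emph{quasi-random state} $\sigma^x$ is a configuration in which every finite pattern has the frequency that it has for independent sites of composition $x$. Almost every random configuration has this property, and the state depends on neither $\Phi$ nor $T$. Let $E(x)$ be its energy per site, and define
\begin{equation}
F_0(x)=E(x)-\kT S(x).
\end{equation}
Let $F_*$ be the convex envelope of $F_0$. Inserting the product distribution into Eq.~(\ref{var}) and using convexity gives
\begin{equation}
\delta(x)\equiv F_*(x)-F(x)\ge0 .
\end{equation}
Whenever $\delta\le\Delta$ on a class of alloys, the estimate
\begin{equation}
\hat F=F_*-\Delta/2
\label{est}
\end{equation}
has error at most $\Delta/2$ on that class.

To measure the interaction, fix all sites except $0$ and $r$. Write $H_{ab}$ for $\sum_{A\ni0,r}\Phi_A$ when these two sites carry $a$ and $b$. We define
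\begin{align}
K(r)&=\tfrac14\max|H_{ab}-H_{a'b}-H_{ab'}+H_{a'b'}|,\\
u&=\sum_{r\ne0}K(r),\qquad w^2=\sum_{r\ne0}K(r)^2,
\end{align}
where the maximum is over $a,a',b,b'$ and the other sites. Also put $K_{\max}=\max_rK(r)$. For an Ising model, $K(r)$ is the modulus of the coupling. For an Ising ferromagnet, $u/k_{\rm B}$ is the mean-field transition temperature.

We call a system \emph{cubic} if the lattice and the interaction are invariant under permutations and sign changes of the Cartesian coordinates. The sc, bcc and fcc lattices have this symmetry. The orbit of each $r\neq0$ then spans space and has at least $2d$ elements, so $w^2\le u^2/2d$.

\subsection{Disordered states}
\label{secB}

Let us first take any $q$ and arbitrary many-body interactions, with the Dobrushin-type condition $\theta\equiv1-\beta u>0$. Along a direction $v$ with $\sum_av_a=0$, we have
\begin{equation*}
|E''|\le u\|v\|_1^2,\qquad -S''=\sum_a v_a^2/x_a\ge\|v\|_1^2 .
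\end{equation*}
Hence
\begin{equation}
F_0''\ge(\kT-u)\|v\|_1^2 .
\label{convex}
\end{equation}
So $F_*=F_0$, and Eq.~(\ref{est}) needs the energy of only one state.

We bound $\delta$ by comparing $\nu$ with the product distribution one site at a time, in the spirit of Marton \cite{Marton}. Fix $\nu$ in Eq.~(\ref{var}), and discard species with $x_a=0$. Let $\pi_j$ be the translate of $\pi$ to site $j$, and let $t_j=\|\pi_j-x\|_1/2$. Since $\av{\pi}=x$, Pinsker's inequality gives
\begin{equation}
D\equiv S(x)-s(\nu)=\Big\langle\sum_a\pi_a\ln\frac{\pi_a}{x_a}\Big\rangle\ge2\av{t_j^2}.
\label{pinsker}
\end{equation}

Let $M_j$ average all sites after $j$ independently with distribution $x$, and let $M_j^-$ average site $j$ as well. A local function $f$ differs from its product average by the finite sum $\sum_j(M_jf-M_j^-f)$. Apply this to each $\Phi_A$, average over $\nu$, and translate $j$ to the origin. This yields
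\begin{equation}
e(\nu)-E(x)=\av{(\pi-x)\cdot g},
\end{equation}
where $g_a=\sum_{A\ni0}M_0\Phi_A|_{\sigma_0=a}$.

The vector $g$ depends on finitely many sites $j<0$, and we expand it in the same way. With $G_j(b)=M_jg|_{\sigma_j=b}$, we get $g=\bar g+\sum_{j<0}(\xi_j+\zeta_j)$, where
\begin{align}
\xi_j&=G_j(\sigma_j)-\sum_b\pi_j(b)G_j(b),\\
\zeta_j&=\sum_b[\pi_j(b)-x_b]\,G_j(b).
\end{align}
The constant $\bar g$ does not contribute, because $\av{\pi}=x$. Any two components of $G_j(b)-G_j(b')$ differ by at most $4K(j)$, so $|(\pi-x)\cdot\zeta_j|\le4K(j)t_0t_j$. By Eq.~(\ref{pinsker}) and $\sum_{j<0}K(j)=u/2$, the $\zeta_j$ together contribute at least $-uD$. Writing $\xi=\sum_j\xi_j$, we obtain
\begin{equation}
\beta[e(\nu)-\kT s(\nu)-F_0]\ge\theta D+\beta\av{(\pi-x)\cdot\xi}.
\label{key}
\end{equation}

The $\xi_j$ are martingale differences under $\nu$. For $q=2$, the difference of the two components of $\xi_j$ has conditional range at most $4K(j)$, hence variance at most $4K(j)^2$. These variances sum to at most $2w^2$. By the Cauchy--Schwarz inequality, the right side of Eq.~(\ref{key}) is at least
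\begin{equation*}
\theta D-\beta w\sqrt D\ge-\beta^2w^2/4\theta .
\end{equation*}

For general $q$, let $\tilde\xi_a$ be the $a$th component of $\xi$ minus $x\cdot\xi$. Its increments also have conditional range at most $4K(j)$, so Hoeffding's lemma gives $\av{e^{\lambda\tilde\xi_a}}\le e^{\lambda^2w^2}$. By the Gibbs variational inequality for $\pi$, followed by Jensen's inequality, the right side of Eq.~(\ref{key}) is at least
\begin{equation*}
-\theta\Big\langle\ln\sum_ax_ae^{-\beta\tilde\xi_a/\theta}\Big\rangle\ge-\beta^2w^2/\theta .
\end{equation*}

We have shown that, \emph{for every interaction with $\beta u<1$ and every composition,}
\begin{equation}
0\le F_0(x)-F(x)\le\frac{\gamma\beta w^2}{4(1-\beta u)},
\label{dis}
\end{equation}
\emph{with $\gamma=1$ for $q=2$ and $\gamma=4$ for all $q$.} The constants do not depend on the range or on the number of sites in a cluster.

\subsection{Pair interactions at all temperatures}
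\label{secC}

Next consider a cubic system with pair terms
\begin{equation}
\Phi_{\{i,i+r\}}=J(r)V_{\sigma_i\sigma_{i+r}},\quad J\ge0,\quad\sum_{r\ne0}J(r)=1.
\label{pair}
\end{equation}
The matrix $V$ is symmetric with zero diagonal, and is otherwise arbitrary. We measure energies from the unary systems, which removes one-body terms. Then $E(x)=x\cdot Vx/2$. Thus $V_{ab}$ is four times the mixing energy of the equiatomic $a$--$b$ quasi-random state, while $J$ remains unknown.

Let $F_\Box$ be the free energy of the nearest-neighbor model on $\mathbb Z^d$ with bond energy $V/2d$. For a set $B$ of $d$ linearly independent lattice vectors, let $J_B=1/2d$ on $B\cup(-B)$ and $J_B=0$ elsewhere. With this interaction the lattice splits into finitely many independent copies of $\mathbb Z^d$, so the free energy is $F_\Box$.

Every orbit of the point group contains such a set $B$. Averaging $J_B$ over the group gives the uniform weight on that orbit. Hence every $J$ in Eq.~(\ref{pair}) is a convex combination of the $J_B$, and concavity in $\Phi$ gives, \emph{for all $x$ and $T$,}
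\begin{equation}
F_\Box(x)\le F(x)\le F_*(x).
\label{interval}
\end{equation}
Both ends are computed from $V$ alone. The lower end is attained when $J$ is supported on one orbit of axis vectors, which every cubic lattice has. Section~\ref{secE} shows that the upper end is approached arbitrarily closely.

The interval is narrow if $V$ is of \emph{clustering} type, meaning $v\cdot Vv\le0$ whenever $\sum_av_a=0$. For a binary alloy this says $V_{12}\ge0$. Consider the nearest-neighbor model. Let $\rho$ be the composition of the $2d$ neighbors of the origin, and let $\tilde\pi$ be the conditional distribution of $\sigma_0$ given these neighbors. Applying the clustering condition to $v=\tilde\pi-\rho$ gives
\begin{equation}
e(\nu)=\tfrac12\av{\tilde\pi\cdot V\rho}\ge\tfrac12\av{E(\tilde\pi)+E(\rho)}.
\end{equation}
The entropy method of Refs.~\cite{Kahn,GT} gives (Appendix~\ref{appA})
\begin{equation}
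s(\nu)\le\tfrac12\av{S(\tilde\pi)+S(\rho)}+\frac{\ln C_q(2d)}{4d},
\label{kahn}
\end{equation}
where $C_q(n)\le\binom{n+q-1}{n}$ is defined in Eq.~(\ref{C}). Since $\av{\tilde\pi}=\av{\rho}=x$, both $\av{F_0(\tilde\pi)}$ and $\av{F_0(\rho)}$ are at least $F_*(x)$. Therefore
\begin{equation}
F_*(x)-F_\Box(x)\le\kT\,\frac{\ln C_q(2d)}{4d}.
\label{width}
\end{equation}

Now let $q=2$ and $d=3$. Let $E_{\rm mix}$ be the mixing energy of the single equiatomic quasi-random state, so that $E(x)=4x_1x_2E_{\rm mix}$. Put $c_0=\frac1{24}\ln C_2(6)=\frac1{24}\ln\frac{1223}{324}$. \emph{For every cubic binary alloy with clustering pair interactions, at every composition and temperature,}
\begin{equation}
\big|F-(F_*-c_0\kT)\big|\le c_0\kT<0.056\,\kT .
\label{headline}
\end{equation}
At 1000~K this is below 5~meV per atom. It is also less than a third of the error that the formula of Ref.~\cite{GPS} makes for the ideal solution.

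In the binary clustering case, the largest width of the interval (\ref{interval}) is exactly (Appendix~\ref{appA})
\begin{align}
\max_x(F_*-F_\Box)&=\kT\,[\,p_\Box(\beta E_{\rm mix}/d)-p_*\,],\label{exact}\\
p_*&=\max_{|m|\le1}[\,\beta E_{\rm mix}m^2+S(m)\,].\nonumber
\end{align}
Here $m=x_1-x_2$, and $S(m)$ is the corresponding value of $S$. The function $p_\Box(\kappa)$ is $\lim N^{-1}\ln Z$ for the zero-field Ising model on $\mathbb Z^d$ with dimensionless coupling $\kappa$. For $d=2$ it is Onsager's function.

\subsection{Attractive many-body interactions}
\label{secD}

A bound uniform in temperature does not require pair interactions or cubic symmetry. Take $q=2$ with spins $\sigma_i=\pm1$. We call $\Phi$ \emph{attractive} if
\begin{equation}
H_{++}+H_{--}\le H_{+-}+H_{-+}
\label{attrdef}
\end{equation}
for every pair of sites and every configuration of the other sites. Any lattice gas whose cluster coefficients beyond the one-body term are nonpositive is an example.

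Write $\varphi(m)=-E(x)$ and $c=\min_{|m|\le1}\varphi''(m)$. Equation~(\ref{attrdef}) implies $c\ge0$. In Appendix~\ref{appB} we compare the alloy with a mean-field system of only $n$ spins. The result is that, \emph{for all $x$, all $T$ and every integer $n\ge1$,}
\begin{equation}
\delta(x)\le\kT\,\frac{\ln(n+1)}{n}+\tfrac12\max(nK_{\max}-c,\,0).
\label{attr}
\end{equation}
The integer $z=\lfloor c/K_{\max}\rfloor$ is an effective coordination number; it is the actual one for equal pair couplings. If $z\ge1$, then $\delta\le\kT\ln(z+1)/z$, however strong the interaction is. For equal pair couplings, a bound of this order also follows from the clique inequality of Ref.~\cite{SSSZ}.

\subsection{Optimality among all finite sets of states}
\label{secE}

We now ask whether other states could do better. A \emph{reading} is a linear function $\ell$ of the interaction with $|\ell(\Phi)|\le{\rm const}\cdot\|\Phi\|$. The energy of a periodic state is a reading, as are $E(x)$ and the projection energies of Refs.~\cite{GPS,MSY}. A \emph{procedure} takes a fixed finite number of exact readings and returns an estimate of $F$ at given $x$ and $T$. It is deterministic, but it may choose each reading in the light of the earlier ones. As usual in minimax problems \cite{TWW}, we look for two alloys that it cannot tell apart.

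The dilation $\Phi^{[n]}$ moves each term of $\Phi$ from the cluster $A$ to $nA$, and includes all lattice translates. The dilated system consists of $n^d$ independent copies of the original. It therefore has the same $F$, and also the same $E$, $u$ and norm. Let $\mathcal C(\Phi)$ be the set of finite convex combinations of dilations of $\Phi$. All its members have the same $F_*$.

We say that a class $\mathcal K$ has \emph{unrestricted range} if it contains $\mathcal C(\Phi)$ for each $\Phi\in\mathcal K$. Examples are all cubic interactions with $u\le u_0$, all attractive interactions with a given $E(x)$, and all interactions (\ref{pair}) with a given $V$.

For a set $\Gamma$ of $k\ge2$ positive integers, define
\begin{equation}
\Phi^\Gamma=\binom k2^{-1}\sum_{a<b\ {\rm in}\ \Gamma}\Phi^{[b-a]}.
\end{equation}
Appendix~\ref{appC} proves the following. Given a procedure, $\Phi$, $k$ and $0<\eta<1$, there exist $n$, $\Gamma$ and $\Phi',\Phi''\in\mathcal C(\Phi)$ such that $\Phi'$ and $\Phi''$ give \emph{identical readings}, while
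\begin{equation}
\|\Phi'-\Phi^{[n]}\|\le2\eta\|\Phi\|,\quad\|\Phi''-\Phi^\Gamma\|\le2\eta\|\Phi\|.
\label{twins}
\end{equation}
On one of these two alloys, the procedure must err by at least
\begin{equation}
\tfrac12(F_{\Phi^\Gamma}-F_\Phi)-2\eta\|\Phi\| .
\label{err}
\end{equation}

We claim that $F_{\Phi^\Gamma}\to F_*$ as $k\to\infty$, uniformly in $\Gamma$, in each of our three settings. A given difference $b-a$ occurs at most $k-1$ times, so each dilation has weight at most $2/k$. The couplings of $\Phi^\Gamma$ are thus bounded by $(2/k)\sum_nK(r/n)\le2u/k$, and their sum is at most $u$. In the setting of Sec.~\ref{secB}, the claim follows from Eq.~(\ref{dis}) with $w^2\le2u^2/k$. In that of Sec.~\ref{secD}, it follows from Eq.~(\ref{attr}) with $n=\lfloor\sqrt k\rfloor$.

In the setting of Sec.~\ref{secC}, let $\rho_r$ be the composition of the $k$ sites $ar$ with $a\in\Gamma$. Since $V$ has zero diagonal, the energy for $\Phi^\Gamma$ is
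\begin{equation}
e(\nu)=\frac{k}{k-1}\sum_rJ(r)\av{E(\rho_r)}.
\end{equation}
By Appendix~\ref{appA}, $s(\nu)\le\av{S(\rho_r)}+k^{-1}\ln C_q(k)$ for each $r$. As $\av{\rho_r}=x$, it follows that
\begin{equation}
F_{\Phi^\Gamma}\ge F_*-\frac{\max|V_{ab}|}{2(k-1)}-\kT\,\frac{\ln C_q(k)}{k}.
\end{equation}
This proves the claim at every temperature, for ordering as well as clustering $V$.

We let $k\to\infty$ and $\eta\to0$ in Eq.~(\ref{err}), and then take the supremum over $\Phi$. This gives our main result.

\emph{Fix $x$ and $T$, and let $\mathcal K$ have unrestricted range. Suppose that its members (i) all satisfy $\beta u<1$, or (ii) all have the form (\ref{pair}), or (iii) are all attractive, with clusters of at most $p$ sites. Then}
\begin{equation}
\inf_{\rm procedures}\ \sup_{\Phi\in\mathcal K}|\hat F-F|=\frac\Delta2,\qquad\Delta=\sup_{\Phi\in\mathcal K}\delta(x).
\label{minimax}
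\end{equation}
\emph{If $\Delta$ is finite, Eq.~(\ref{est}) attains this value. It uses the single state $\sigma^x$ in case (i). In addition to the unary references, it uses one state for a binary alloy in case (ii), and $p-1$ states in case (iii).} The last count is explained in Sec.~\ref{secF}.

We can evaluate the optimum in two cases. For the class (\ref{pair}) with given $V$, we have $\Delta=F_*-F_\Box$. So the midpoint of the interval (\ref{interval}) is optimal for each $V$, $x$ and $T$, and the optimal error is exactly half its width.

The high-temperature expansion of $p_\Box$ has nonnegative terms, so
\begin{equation}
p_\Box(\kappa)\ge\ln2+d\ln\cosh\kappa .
\label{ht}
\end{equation}
At $d=3$ and $\beta E_{\rm mix}=1/2$ we have $p_*=\ln2$, and Eq.~(\ref{exact}) exceeds $0.041\,\kT$. Hence no finite set of states can lower the constant $0.056$ in Eq.~(\ref{headline}) to $0.020$.

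The second case is the class of all cubic binary many-body interactions with $u\le u_0<\kT$, at equiatomic composition. It contains the Ising model on one orbit of axis vectors. Equations~(\ref{dis}) and (\ref{ht}) therefore give
\begin{equation}
\frac{d\,\kT}{2}\ln\cosh\frac{\beta u_0}{2d}\le\frac\Delta2\le\frac{\beta u_0^2}{16d\,(1-\beta u_0)}.
\end{equation}
In three dimensions the optimal error is thus $[1+O(\beta u_0)]\,u_0^2/(48\,\kT)$.

\subsection{Composition and multicomponent systems}
\label{secF}

At chemical potentials $\mu=(\mu_1,\dots,\mu_q)$, an equilibrium composition $x_{\rm eq}$ minimizes $F(x)-\mu\cdot x$. Let $x_*$ minimize $G(x)=F_*(x)-\mu\cdot x$. If $\delta\le\Delta$ at all compositions, then
\begin{equation}
G(x_{\rm eq})\le F(x_{\rm eq})-\mu\cdot x_{\rm eq}+\Delta\le G(x_*)+\Delta .
\end{equation}
This confines the composition of every equilibrium phase to a computable set. For $\beta u<1$, Eqs.~(\ref{convex}) and (\ref{dis}) give
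\begin{equation}
\|x_{\rm eq}-x_*\|_1\le\sqrt{\frac\gamma2}\,\frac{\beta w}{1-\beta u}.
\end{equation}

If clusters have at most $p$ sites, $E(x)$ is a polynomial of degree at most $p$ on the composition simplex. It is fixed by Lagrange interpolation at the compositions for which all $px_a$ are integers. Apart from the $q$ unary systems, the whole function $F_*$ thus needs
\begin{equation}
L=\binom{p+q-1}{p}-q
\end{equation}
states, the same ones for all alloys and temperatures.

Fewer states do not suffice. Choose one cluster of $p$ sites. For each monomial of degree $p$ in $x$, place a corresponding product of occupation numbers on this cluster and average over the point group. These interactions span a space of dimension $L+q$ on which $\Phi\mapsto E$ is injective. By compactness, its elements of unit norm satisfy $\max_x|E(x)|\ge c_1$ for some $c_1>0$.

A procedure with fewer than $L+q$ readings, counting the unary ones, reads only zeros for some pair $\pm\Psi$ of unit norm in this space. By Eq.~(\ref{dis}), $F_\Psi-F_{-\Psi}=2E_\Psi+O(\beta)$. Its error over the composition range is therefore at least $c_1-O(\beta)$, whereas $L$ quasi-random states give error $O(\beta)$. For pair interactions $L=q(q-1)/2$. When $q\ge3$, this exceeds the $q-1$ states anticipated in Ref.~\cite{GPS}.

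\section{Conclusion}

We have turned the proposal that one state determines the free energy into a statement with proven and optimal error. For cubic binary alloys with clustering pair interactions, one mixing energy fixes the free energy within $0.056\,\kT$ per atom over the entire phase diagram. For $\beta u<1$, one state is optimal at each composition for any number of components and any many-body interaction.

The results concern the configurational free energy on a rigid lattice. If finite cells reproduce $E(x)$ within $\epsilon$, the error bounds grow by $\epsilon$. The optimality statement requires unrestricted range. When a short list of clusters is known in advance, further states can help, as in Ref.~\cite{MSY}. For ordering alloys at low temperature the interval (\ref{interval}) can be wide, and Eq.~(\ref{minimax}) shows that narrowing it requires such prior information. For general many-body interactions, the value of $\Delta$ beyond the bounds given here remains open.

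\appendix

\section{Entropy bounds and width of the interval}
\label{appA}

\subsection{Entropy bounds}

For a word $\tau$ of $n$ species, let $\rho(\tau)$ be its composition. We define the Shtarkov sum \cite{Shtarkov}
\begin{equation}
C_q(n)=\sum_\tau e^{-nS(\rho(\tau))}.
\label{C}
\end{equation}
The words of a given composition $\rho$ contribute their total probability under independent sampling from $\rho$, which is at most one. Hence $C_q(n)\le\binom{n+q-1}{n}$. Directly,
\begin{equation*}
C_2(6)=2+2\cdot\frac{3125}{7776}+2\cdot\frac{80}{243}+\frac5{16}=\frac{1223}{324}.
\end{equation*}

Let $\mathsf H$ denote Shannon entropy, and let $W$ be a set of $n$ sites with composition $\rho$. The relative entropy of $\sigma_W$ with respect to the distribution $e^{-nS(\rho(\tau))}/C_q(n)$ is nonnegative, so
\begin{equation}
\mathsf H(\sigma_W)\le n\av{S(\rho)}+\ln C_q(n).
\label{types}
\end{equation}
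The chain rule in lexicographic order gives $\mathsf H(\sigma_W)\ge n\,s(\nu)$. Together these prove the bound used in Sec.~\ref{secE}.

For Eq.~(\ref{kahn}), split a large box of $\mathbb Z^d$ into odd and even sites, and let $W_i$ be the set of neighbors of $i$. Each odd site lies in $2d$ of the sets $W_i$ with $i$ even. Up to boundary terms, Shearer's inequality bounds the entropy of the odd sites by $(2d)^{-1}\sum_{i\ \rm even}\mathsf H(\sigma_{W_i})$. The conditional entropy of the even sites is at most $\sum_{i\ \rm even}\mathsf H(\sigma_i|\sigma_{W_i})$. Thus
\begin{equation}
s(\nu)\le\frac{\mathsf H(\sigma_{W_0})}{4d}+\frac12\av{S(\tilde\pi)},
\end{equation}
and Eq.~(\ref{types}) with $n=2d$ completes the proof.

\subsection{Width of the interval}

In spin variables, the binary nearest-neighbor model is an Ising ferromagnet with coupling $E_{\rm mix}/d$, plus the constant $E_{\rm mix}$ per site. Let $P_\Box(h)$ and $P_*(h)$ be the maxima over $m$ of $hm-\beta F_\Box$ and $hm-\beta F_*$.

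Thompson \cite{Thompson} proved that, for $h>0$, the Ising magnetization does not exceed the positive solution of $m=\tanh(h+2\beta E_{\rm mix}m)$. That solution equals $P_*'(h)$. So the even function $P_\Box-P_*$ is largest at $h=0$, where it equals $p_\Box-p_*$. Taking Legendre transforms gives $F_*-F_\Box\le\kT(p_\Box-p_*)$ at every composition. Equality holds at $m=0$, where both even convex functions have their minima. This proves Eq.~(\ref{exact}).

\section{Comparison with a finite mean-field system}
\label{appB}

Differential inequalities of Burgers type have been used for pair ferromagnets \cite{Newman86,BvS}. We use a viscous inequality for the pressure that also covers many-body terms. On a torus of $N$ sites, much larger than the range of $\Phi$, put $U=-H$ and
\begin{equation}
P(t,h)=\frac1N\ln\sum_\sigma\exp\Big(tU+h\sum_i\sigma_i\Big),\quad t\ge0 .
\end{equation}
In this appendix $\av{\cdot}$ is the corresponding Gibbs average, so $m=\av{\sigma_i}=\partial_hP$. By Eq.~(\ref{attrdef}) and the FKG inequality \cite{FKG}, any two nondecreasing functions have nonnegative covariance.

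Order the sites, and expand $U$ as in Sec.~\ref{secB} about the product distribution of mean $m$. This gives
\begin{equation}
\av U-N\varphi(m)=\sum_i{\rm Cov}(\sigma_i,Y_i),
\end{equation}
where $2Y_i=M_iU|_{\sigma_i=+}-M_iU|_{\sigma_i=-}$ depends only on sites $j<i$. Raising $\sigma_j$ increases $Y_i$ by at most $2K(j-i)$. Hence $\sum_{j<i}K(j-i)\sigma_j-Y_i$ is nondecreasing. Following Newman \cite{Newman80}, we apply the FKG inequality to this function and $\sigma_i$, and obtain
\begin{equation}
{\rm Cov}(\sigma_i,Y_i)\le\sum_{j<i}K(j-i)\,{\rm Cov}(\sigma_i,\sigma_j).
\end{equation}
All these spin covariances are nonnegative, and $\partial_h^2P=N^{-1}\sum_{i,j}{\rm Cov}(\sigma_i,\sigma_j)$. Therefore
\begin{equation}
\partial_tP\le\varphi(\partial_hP)+\tfrac12K_{\max}\partial_h^2P .
\label{sub}
\end{equation}

Put $\lambda=\max(nK_{\max}-c,0)$ and $\psi(m)=\varphi(m)+\lambda m^2/2$, so that $\psi''\ge nK_{\max}$. For $n$ auxiliary spins $\tau$ with mean $\bar\tau$, define
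\begin{equation}
R(t,h)=\frac1n\ln\sum_\tau\exp\big(nt\psi(\bar\tau)+nh\bar\tau\big).
\end{equation}
In this system, $\partial_hR$ is the average of $\bar\tau$, $\partial_h^2R$ is $n$ times its variance, and $\partial_tR$ is the average of $\psi(\bar\tau)$. Taylor's formula and $\psi\ge\varphi$ give
\begin{equation}
\partial_tR\ge\varphi(\partial_hR)+\tfrac12K_{\max}\partial_h^2R .
\label{super}
\end{equation}

At $t=0$, both $P$ and $R$ equal $\ln(2\cosh h)$, and $P-R$ is bounded for $0\le t\le\beta$. Suppose that $P>R$ somewhere in this strip. For small $\epsilon>0$ and all sufficiently small $\epsilon'>0$, the function $P-R-\epsilon t-\epsilon'\sqrt{1+h^2}$ then attains a positive maximum at a point with $t>0$. At that point,
\begin{gather*}
\partial_t(P-R)\ge\epsilon,\qquad|\partial_h(P-R)|\le\epsilon',\\
\partial_h^2(P-R)\le\epsilon'.
\end{gather*}
Equations~(\ref{sub}) and (\ref{super}) imply $\epsilon\le(\max_{|m|\le1}|\varphi'|+K_{\max}/2)\,\epsilon'$, which is false for small $\epsilon'$. So $P\le R$.

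Finally, Eq.~(\ref{C}) and $C_2(n)\le n+1$ give
\begin{equation}
R(\beta,h)\le\max_m[\,hm-\beta F_0\,]+\frac{\beta\lambda}2+\frac{\ln(n+1)}n .
\end{equation}
Letting $N\to\infty$ and taking the Legendre transform in $h$ proves Eq.~(\ref{attr}).

\section{Two alloys with identical readings}
\label{appC}

Let the procedure take $M$ readings. We may extend its rules arbitrarily so that they apply to all real answers. We construct answers $y_1,\dots,y_M$ in turn, together with nested infinite sets $I_0\supset I_1\supset\dots\supset I_M$, starting from all positive integers.

Suppose that the earlier answers lead to the reading $\ell_j$. The sequence $v_j(n)=\ell_j(\Phi^{[n]})$ is bounded. Divide its range into finitely many intervals of length $2^{-i}$, and color each pair $a<b$ in $I_{j-1}$ by the interval containing $v_j(b-a)$. Ramsey's theorem \cite{Ramsey} gives an infinite subset whose pairs all have one color. We repeat this inside the subset for $i=1,2,\dots$ and take a diagonal sequence. This produces an infinite set $I_j$ and a number $v_j^*$ with
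\begin{equation}
v_j(b-a)\to v_j^*\quad(a<b\ {\rm in}\ I_j,\ a\to\infty).
\label{ramsey}
\end{equation}
We answer
\begin{equation}
y_j=(1-\eta)v_j^*+\eta\bar v_j,\qquad\bar v_j=\sum_{n\ge1}2^{-n}v_j(n).
\end{equation}

After $M$ steps, let $Q\subset\mathbb R^M$ be the convex hull of the vectors $v(n)$. It is the set of values of $(\ell_1,\dots,\ell_M)$ on $\mathcal C(\Phi)$. The vector $\bar v$ lies in the relative interior of $Q$. Otherwise the separation theorem would give a linear function $f$ with $f(v(n))\ge f(\bar v)$ for all $n$, strictly for some $n$. This is impossible, because all the weights $2^{-n}$ are positive.

The vector $v^*$ lies in the closure of $Q$. So for every $v'\in Q$ close enough to $v^*$, the vector
\begin{equation}
\bar v+\frac{1-\eta}{\eta}(v^*-v')
\end{equation}
lies in the affine hull of $Q$ and near $\bar v$, hence in $Q$. It is therefore the vector of readings of some $\Theta\in\mathcal C(\Phi)$. If $v'$ is the vector of readings of $\Psi\in\mathcal C(\Phi)$, then $(1-\eta)\Psi+\eta\Theta$ has readings exactly $y$.

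Choose $\Gamma$ to consist of $k$ sufficiently large elements of $I_M$, and let $n$ be the difference of two of them. By Eq.~(\ref{ramsey}), we may take both $\Psi=\Phi^{[n]}$ and $\Psi=\Phi^\Gamma$. Call the resulting interactions $\Phi'$ and $\Phi''$. They satisfy Eq.~(\ref{twins}), since every member of $\mathcal C(\Phi)$ has norm at most $\|\Phi\|$. By induction on $j$, the procedure run on either of them selects $\ell_1,\dots,\ell_M$ and receives $y_1,\dots,y_M$.

\end{document}
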